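# Type safety of Pure Subtype Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchins' Pure Subtype Systems (PSS) use one syntax for terms and types, and replace typing by subtyping. Their type safety has been open since their introduction. Hutchins reduced it to the conjecture that two reduction relations commute. Pasquale and García-Pérez proved commutativity for a machine-based variant, MPSS, and reduced the type safety of that variant to a second conjecture.

We prove that the original PSS is type-safe, with no additional hypothesis. The proof uses a nondeterministic stack machine in which each occurrence of a parameter may behave either as its operand or as its annotation. This machine characterises the subtyping relation of PSS and yields the inversion lemma. We also show that both earlier conjectures are false. Hutchins' reductions fail to commute even on closed well-formed terms, and MPSS does not satisfy preservation.

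## 1 Introduction

Pure Subtype Systems [10, 11] make no distinction between terms and types. The abstraction $\lambda x\le a.b$ serves both as a function and as a dependent function type, and the judgement $t\le u$ does the work of both typing and subtyping. A very small calculus thus provides dependent types, bounded quantification and higher-order subtyping. It also contains the type theory $\lambda*$, in which the type of all types is a type, so its well-formed terms need not normalise.

The type safety of PSS depends on an *inversion lemma*: if $\lambda x\le a.b$ is a subtype of $\lambda x\le a'.b'$, then $a$ and $a'$ are equivalent. The difficulty is that a derivation may pass, by transitivity, through terms unrelated to either abstraction.

Hutchins approached the lemma through an algorithmic system with two reductions. Equivalence reduction contracts redexes, and subtyping reduction may also *promote* a variable to its annotation. If the two commute, then transitivity can be eliminated. The critical diagram is the following.

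$$\begin{array}{ccc}(\lambda x\le a.a)\,n&\xrightarrow{\ \equiv\ }&a\\ {\scriptstyle\le}\big\uparrow&&\big\uparrow{\scriptstyle ?}\\ (\lambda x\le a.x)\,n&\xrightarrow{\ \equiv\ }&n\end{array}$$

Its right edge must come from a derivation of $n\le a$, which may itself use transitivity. Hutchins left commutativity as a conjecture.

The closest earlier work is that of Pasquale and García-Pérez [15]. Their Machine-Based PSS (MPSS) records operands on a stack, as the Krivine machine does [13], and forbids the left edge of the diagram. They prove commutativity and transitivity elimination for MPSS. They obtain its type safety under the conjecture that subtyping is preserved by covariant contexts [15, Conjecture 8]. They leave open how MPSS relates to PSS.

We keep their stack, but change what a contraction remembers. Our machine substitutes for $x$ the pair $\langle n,a\rangle$. Whenever a copy of this pair reaches head position, the machine may continue with either component. A parameter then has every behaviour of its annotation by construction, whatever its operand is. This lets us interpret subtyping as inclusion of behaviours, by a plain induction on derivations that uses neither normalisation nor commutation.

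Our contributions are as follows.

- We prove the inversion lemma, progress and preservation for Hutchins' original system (Theorems 4, 7 and 8).
- We prove a transitivity elimination theorem that covers the whole subtyping relation of PSS (Theorem 6).
- We refute Hutchins' commutativity conjecture, using only closed well-formed terms (Theorem 11).
- We refute the conjecture of [15] and show that preservation fails in MPSS. We also show that MPSS is strictly contained in PSS, so that its programs nevertheless never get stuck (Theorem 12).

Section 2 presents PSS and the machine. Section 3 treats inversion and transitivity elimination, Section 4 type safety, and Section 5 the two conjectures. Sections 6 and 7 cover related and future work, and Section 8 concludes. The proofs are in the appendices.

## 2 Pure Subtype Systems and the machine

Terms, contexts and *covariant contexts* are given by

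$$\begin{aligned}t,u,a,b,c,n,r&::=x\mid\mathsf{Top}\mid\lambda x\le a.b\mid t\,u\\ \Gamma,\Delta&::=\varepsilon\mid\Gamma,x\le a\\ \mathsf{Co}&::=\square\mid\lambda x\le a.\mathsf{Co}\mid\mathsf{Co}\;t.\end{aligned}$$

We identify α-equivalent terms and choose bound variables fresh. Evaluation $\mapsto$ rewrites $(\lambda x\le a.b)\,n$ to $b[x:=n]$ at any position. As in [15], a *normal form* is $\mathsf{Top}$, an abstraction with normal annotation and body, or a variable applied to normal forms. In particular, $\mathsf{Top}\;n$ is never a normal form.

The relation $\mapsto_\top$ extends $\mapsto$ by rewriting $\mathsf{Top}\;n$ to $\mathsf{Top}$ at any position. Both relations are orthogonal, and hence confluent [12]. We write $=_\beta$ and $\sim$ for the equivalences generated by $\mapsto$ and $\mapsto_\top$.

Figure 1 gives Hutchins' declarative system $\lambda_\lhd$, which we call PSS. The symbol $\lhd$ stands for $\le$ or $\equiv$. The judgement $\Gamma\vdash t\lhd_{\rm wf}u$ abbreviates the three judgements $\Gamma\vdash t\ \rm wf$, $\Gamma\vdash u\ \rm wf$ and $\Gamma\vdash t\lhd u$.

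$$\frac{}{\varepsilon\ \rm wf}\qquad\frac{\Gamma\vdash a\ {\rm wf}\quad x\notin{\rm dom}\,\Gamma}{\Gamma,x\le a\ \ \rm wf}\qquad\frac{\Gamma\ {\rm wf}\quad x\in{\rm dom}\,\Gamma}{\Gamma\vdash x\ \rm wf}\qquad\frac{\Gamma\ \rm wf}{\Gamma\vdash\mathsf{Top}\ \rm wf}$$

$$\frac{\Gamma,x\le a\vdash b\ \rm wf}{\Gamma\vdash\lambda x\le a.b\ \rm wf}\,\text{W-Fun}\qquad\frac{\Gamma\vdash t\le_{\rm wf}\lambda x\le a.\mathsf{Top}\quad\Gamma\vdash n\le_{\rm wf}a}{\Gamma\vdash t\,n\ \rm wf}\,\text{W-App}$$

$$\frac{}{\Gamma\vdash t\equiv t}\,\text{Ds-Rfl}\qquad\frac{\Gamma\vdash u\equiv t}{\Gamma\vdash t\equiv u}\,\text{Ds-Sym}\qquad\frac{\Gamma\vdash t\equiv u}{\Gamma\vdash t\le u}\,\text{Ds-Equ}$$

$$\frac{\Gamma\vdash t\lhd r\quad\Gamma\vdash r\ {\rm wf}\quad\Gamma\vdash r\lhd u}{\Gamma\vdash t\lhd u}\,\text{Ds-Trs}\qquad\frac{}{\Gamma\vdash t\le\mathsf{Top}}\,\text{Ds-Top}\qquad\frac{x\le a\in\Gamma}{\Gamma\vdash x\le a}\,\text{Ds-Pro}$$

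$$\frac{\Gamma\vdash a\equiv a'\quad\Gamma,x\le a\vdash b\lhd b'}{\Gamma\vdash\lambda x\le a.b\ \lhd\ \lambda x\le a'.b'}\,\text{Ds-Fun}\qquad\frac{\Gamma\vdash t\lhd t'\quad\Gamma\vdash n\equiv n'}{\Gamma\vdash t\,n\lhd t'\,n'}\,\text{Ds-App}$$

$$\frac{}{\Gamma\vdash(\lambda x\le a.b)\,n\equiv b[x:=n]}\,\text{Ds-Bet}$$

*Figure 1. Well-formedness and subtyping in PSS.*

We first work in a *strict* version of PSS, written with $\Vdash$. It has the rules of Figure 1 with two changes:

- every Ds rule has the extra premises that both sides of its conclusion are well-formed;
- Ds-Bet also has the premise $\Gamma\Vdash n\le a$.

Proposition 5 will show that the two systems agree. Until then, "well-formed" refers to the strict system.

*Machine terms* and *stacks* are given by

$$M,N,A,B::=x\mid\mathsf{Top}\mid\lambda x\le A.B\mid M\,N\mid\langle N,A\rangle\qquad\qquad s::={\rm nil}\mid N::s.$$

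We write $M\cdot s$ for $M$ applied successively to the entries of $s$. Every machine term is uniquely of the form $H\cdot s$ with $H$ not an application. The *erasure* $|M|$ is the term obtained by replacing every pair by its first component. Erasure commutes with substitution.

A *goal* $g$ is either a term $r$ or an expression $\mathsf{ann}(a)$. The first kind asks the machine to reach $r$. The second asks it to reach an abstraction with annotation $a$. Figure 2 defines the judgement $\Delta\vdash M\Downarrow g$ inductively. The context $\Delta$ is well-formed, and $M$ and $g$ are *over* $\Delta$, meaning that their free variables lie in ${\rm dom}\,\Delta$.

$$\frac{\Delta\Vdash|N|\le|A|\quad\Delta\vdash B[x:=\langle N,A\rangle]\cdot s\Downarrow g}{\Delta\vdash(\lambda x\le A.B)\cdot(N::s)\Downarrow g}\,\text{M-Bet}$$

$$\frac{\Delta\vdash N\cdot s\Downarrow g}{\Delta\vdash\langle N,A\rangle\cdot s\Downarrow g}\,\text{M-Val}\qquad\frac{\Delta\vdash A\cdot s\Downarrow g}{\Delta\vdash\langle N,A\rangle\cdot s\Downarrow g}\,\text{M-Bnd}$$

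$$\frac{\Delta\Vdash|M|\equiv r}{\Delta\vdash M\Downarrow r}\,\text{M-Equ}\qquad\frac{\Delta\Vdash\mathsf{Top}\cdot q\equiv r}{\Delta\vdash M\Downarrow r}\,\text{M-Top}\qquad\frac{\Delta\Vdash|A|\equiv a}{\Delta\vdash\lambda x\le A.B\Downarrow\mathsf{ann}(a)}\,\text{M-Ann}$$

$$\frac{\Delta\Vdash|A|\equiv a\quad\Delta,x\le a\vdash B[x:=\langle x,A\rangle]\Downarrow c\quad\Delta\Vdash(\lambda x\le a.c)\cdot|s|\equiv r}{\Delta\vdash(\lambda x\le A.B)\cdot s\Downarrow r}\,\text{M-Fun}$$

*Figure 2. The machine. In M-Top, $q$ is any stack of terms.*

It will turn out that $q$ is always empty, but this is part of what must be proved.

No rule treats variables specially. Instead, free variables are paired with their annotations before the machine starts. The substitution $\iota_\Gamma$ is defined, by recursion along $\Gamma$, by $x\iota_\Gamma=\langle x,a\iota_\Gamma\rangle$ for each $x\le a\in\Gamma$. Note that $|t\iota_\Gamma|=t$.

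For example, from $(\lambda x\le a.\,x\,(x\,c))\,n$ the machine moves to $\langle n,a\rangle\,(\langle n,a\rangle\,c)$. It may run the first pair as $n$ and later run the second as $a$. In Hutchins' algorithmic system, the contraction that gives access to $n$ discards $a$. In MPSS, this $x$ cannot be promoted to $a$ at all.

## 3 Transitivity elimination

Let $M$ and $N$ be over $\Delta$. We write $M\preceq_\Delta N$ if, for every well-formed extension $\Delta'$ of $\Delta$ and all $s$ and $g$ over $\Delta'$,

$$\Delta'\vdash N\cdot s\Downarrow g\quad\text{implies}\quad\Delta'\vdash M\cdot s\Downarrow g.$$

We write $M\simeq_\Delta N$ if the relation holds in both directions. The stacks in this definition are arbitrary, so the definition is not recursive.

**Lemma 1 (Laws of the machine).** *The relation $\preceq_\Delta$ is a preorder, and it is preserved when $\Delta$ is extended. Moreover:*

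1. *$M\preceq_\Delta\mathsf{Top}$. If $M\preceq_\Delta M'$, then $M\,N\preceq_\Delta M'\,N$.*
2. *$\langle N,A\rangle\preceq_\Delta N$ and $\langle N,A\rangle\preceq_\Delta A$. If $N\preceq_\Delta A$, then $\langle N,A\rangle\simeq_\Delta N$.*
3. *If $\Delta\Vdash|N|\le|A|$ and $\Delta,x\le|A|\Vdash|B|\ \rm wf$, then $(\lambda x\le A.B)\,N\simeq_\Delta B[x:=\langle N,A\rangle]$.*
4. *Suppose that $B[x:=\langle N,A\rangle]\preceq_{\Delta'}B'[x:=\langle N,A\rangle]$ for every extension $\Delta'$ of $\Delta$ and every $N$ with $\Delta'\Vdash|N|\le|A|$. Then $\lambda x\le A.B\preceq_\Delta\lambda x\le A.B'$.*

The next lemma adapts Milner's context lemma [14].

**Lemma 2 (Context lemma).** *If $N\simeq_\Delta N'$ and $\Delta\Vdash|N|\equiv|N'|$, then $M[z:=N]\simeq_\Delta M[z:=N']$ for every $M$ with free variables in ${\rm dom}\,\Delta\cup\{z\}$.*

Let $\sigma$ map the variables of $\Gamma$ to machine terms over $\Delta$. We write $\Delta\models\sigma:\Gamma$ if, for each $x\le a\in\Gamma$, both $\Delta\Vdash|x\sigma|\le|a\sigma|$ and $x\sigma\preceq_\Delta a\sigma$ hold. By Ds-Pro and Lemma 1(2), we have $\Gamma\models\iota_\Gamma:\Gamma$.

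**Lemma 3 (Subtyping is a simulation).** *Let $\Delta\models\sigma:\Gamma$. If $\Gamma\Vdash t\le u$, then $t\sigma\preceq_\Delta u\sigma$. If $\Gamma\Vdash t\equiv u$, then $t\sigma\simeq_\Delta u\sigma$.*

The proof needs an operand to simulate its annotation only in the case Ds-Bet. There, the premise $n\le a$ of the strict rule provides an induction hypothesis. Applying the lemma to the goals $\mathsf{ann}(a)$ gives inversion.

**Theorem 4 (Inversion).** *If $\Gamma\Vdash\lambda x\le a.b\ \le\ \lambda x\le a'.b'$, then $\Gamma\Vdash a\equiv a'$ and $\Gamma,x\le a\Vdash b\le b'$. No judgement $\Gamma\Vdash\mathsf{Top}\le\lambda x\le a'.b'$ is derivable.*

Inversion in turn makes the extra premises of the strict system redundant.

**Proposition 5 (The strict system is PSS).** *$\Gamma\vdash t\ \rm wf$ if and only if $\Gamma\Vdash t\ \rm wf$, and $\Gamma\vdash t\lhd_{\rm wf}u$ if and only if $\Gamma\Vdash t\lhd u$.*

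Thus Theorem 4 holds in PSS. In particular, every subtyping between two well-formed abstractions has a derivation that ends with Ds-Fun. For arbitrary terms we obtain the following.

**Theorem 6 (Transitivity elimination).** *Let $t$ and $u$ be well-formed in $\Gamma$. Then $\Gamma\vdash t\le u$ if and only if $\Gamma\vdash t\iota_\Gamma\Downarrow u$.*

The machine has no transitivity rule, and every machine term in a run is computed from the preceding one. Declarative judgements remain only as side conditions, just as transitive subtyping remains a side condition of contraction in Hutchins' algorithmic system.

## 4 Type safety

Progress and preservation hold in the form asked for in [15], for open terms and for reduction at any position.

**Theorem 7 (Progress).** *If $\Gamma\vdash t\ \rm wf$, then $t$ has no subterm $\mathsf{Top}\;n$. Consequently, $t$ is a normal form or $t\mapsto t'$ for some $t'$.*

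**Theorem 8 (Preservation).** *If $\Gamma\vdash t\ \rm wf$ and $t\mapsto t'$, then $\Gamma\vdash t\equiv_{\rm wf}t'$. Consequently, $\Gamma\vdash t\le_{\rm wf}u$ and $t\mapsto t'$ imply $\Gamma\vdash t'\le_{\rm wf}u$.*

**Corollary 9 (Conversion).** *For $t$ and $u$ well-formed in $\Gamma$, the statements $\Gamma\vdash t\equiv u$, $\ t=_\beta u$ and $t\sim u$ are equivalent.*

## 5 The two conjectures

Both refutations rest on one term. The *head* of a term is the variable occurrence or $\mathsf{Top}$ reached by descending through operators and bodies. Put

$$I=\lambda y\le\mathsf{Top}.\,y\qquad\qquad K=\lambda y\le\mathsf{Top}.\,\mathsf{Top}.$$

**Lemma 10 (A term that hides its bound).** *There is a closed term $w$ such that $\varepsilon\vdash w\le_{\rm wf}I$ and, whenever $w\mapsto_\top^*w'$, the term $w'$ is an application whose head is a bound variable annotated by $K$ or $\mathsf{Top}$.*

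We build $w$ from Coquand's variant [6] of Hurkens' paradox [9], passing every function twice. The annotation of the first copy carries the information needed to reach $I$, but this copy is never called. The second copy is called, and its annotation refers to the first. Its body is wrapped as $\lambda i\le K.\,i\,(\dots)$, so that its parameters, and with them their annotations, disappear before they can become the head.

### Hutchins' algorithmic system

Hutchins' equivalence reduction $\xrightarrow{\equiv}$ is $\mapsto_\top$, with the side condition that contracting $(\lambda x\le a.b)\,n$ requires $n\le_{\sf h}^*a$ in the context of the redex. His subtyping reduction $\xrightarrow{\le}$ adds the promotions

$$\mathsf{Co}[t]\xrightarrow{\le}\mathsf{Co}[\mathsf{Top}]\qquad\qquad\mathsf{Co}[x]\xrightarrow{\le}\mathsf{Co}[a],$$

where $a$ is the annotation of $x$ in the ambient context or in $\mathsf{Co}$. The relation $t\le_{\sf h}u$ holds if $t\xrightarrow{\le}{}^*v$ and $u\xrightarrow{\equiv}{}^*v$ for some $v$. Its transitive closure is $\le_{\sf h}^*$. All these relations are defined by a simultaneous induction.

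**Theorem 11 (Commutativity fails).** *We have $w\le_{\sf h}^*I$ but not $w\le_{\sf h}I$. Moreover, there are closed well-formed terms with $t_0\xrightarrow{\equiv}{}^*t_1$ and $t_0\xrightarrow{\le}t_2$ for which no $t_3$ satisfies $t_1\xrightarrow{\le}{}^*t_3$ and $t_2\xrightarrow{\equiv}{}^*t_3$.*

The same proof applies if the side condition on contraction is dropped.

### Machine-Based PSS

We recall the system of [15], leaving its scoping conditions implicit. Contexts may also contain annotations $x\equiv n$, and reductions take place in a pair $\Gamma;s$. The body of $\lambda x\le a.b$ is reduced in the *body context*. This is $\Gamma,x\le a;{\rm nil}$ if $s={\rm nil}$, and $\Gamma,x\equiv n;s'$ if $s=n::s'$.

Equivalence reduction, written here $\Rightarrow$, has the following rules in $\Gamma;s$:

- $x\Rightarrow x$, $\ \mathsf{Top}\Rightarrow\mathsf{Top}$ and $\mathsf{Top}\;n\Rightarrow\mathsf{Top}$;
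- $x\Rightarrow n'$, if $x\equiv n\in\Gamma$ and $n\Rightarrow n'$ in $\Gamma;s$;
- $(\lambda x\le a.b)\,n\Rightarrow b'[x:=n']$, if $b\Rightarrow b'$ in $\Gamma;s$ and $n\Rightarrow n'$ in $\Gamma;{\rm nil}$;
- $t\,n\Rightarrow t'\,n'$, if $t\Rightarrow t'$ in $\Gamma;n::s$ and $n\Rightarrow n'$ in $\Gamma;{\rm nil}$;
- $\lambda x\le a.b\Rightarrow\lambda x\le a'.b'$, if $a\Rightarrow a'$ in $\Gamma;{\rm nil}$ and $b\Rightarrow b'$ in the body context.

Subtyping reduction, written $\leadsto$, contains $\Rightarrow$ and has these further rules:

- $t\leadsto\mathsf{Top}$, and $x\leadsto a$ if $x\le a\in\Gamma$;
- $t\,n\leadsto t'\,n$, if $t\leadsto t'$ in $\Gamma;n::s$;
- $\lambda x\le a.b\leadsto\lambda x\le a.b'$, if $b\leadsto b'$ in the body context.

We write $\le_{\sf m}$ for the relation $\le^*_{\rm wf}$ of [15], and say *m-well-formed* for well-formed in MPSS. The two notions are defined together. Declared variables and $\mathsf{Top}$ are m-well-formed, and so is an abstraction whose annotation and body are. Applications follow W-App, with $\le_{\sf m}$ in place of $\le_{\rm wf}$.

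The relation $\le_{\sf m}$ is the transitive closure of the following *links*. A link from $t$ to $u$ requires both terms to be m-well-formed and, at the empty stack, to reach a common term. The term $u$ may use $\Rightarrow$ steps. The term $t$ may use $\Rightarrow$ steps, and also $\leadsto$ steps between m-well-formed terms.

Conjecture 8 of [15] says that $t\le_{\sf m}u$ implies $\mathsf{Co}[t]\le_{\sf m}\mathsf{Co}[u]$ whenever the last two terms are m-well-formed. Call a context *m-well-formed* if it has only subtype annotations, each m-well-formed in the part that precedes it.

**Theorem 12 (The status of MPSS).**

1. *In an m-well-formed context, every m-well-formed term is well-formed in PSS, and $t\le_{\sf m}u$ implies $t\le_{\rm wf}u$. Hence every reduct of an m-well-formed term is a normal form or reduces further.*
2. *Conjecture 8 of [15] is false, already for an m-well-formed context and a covariant context $\square\;n$.*
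3. *Some closed m-well-formed term has a one-step reduct that is not m-well-formed. Hence preservation fails in MPSS, and MPSS has strictly fewer closed well-formed terms than PSS.*

This does not contradict [15], where preservation is conditional on the conjecture.

## 6 Related work

PSS, its algorithmic system and the embedding of $\lambda*$ are due to Hutchins [10, 11], who also derived type safety from inversion. The use of a Krivine-style stack for PSS is due to Pasquale and García-Pérez [15]. Our machine combines their access to the operand with Hutchins' access to the annotation.

For $F^\omega_\le$ [5, 16] and for subtyping with first-order dependent types [2], the elimination of transitivity relies on the normalisation of types, which PSS lacks. Carneiro et al. [4] recently proved inversion for dependent type theories without normalisation, using a domain model. Their results concern definitional equality rather than bounded subtyping, and we do not use them. Proposition 5 is analogous to the equivalence between typed and untyped conversion in pure type systems [1, 17].

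The preorder $\preceq$ is a may-testing preorder, as studied for nondeterministic λ-calculi [8], and the proof of Lemma 2 follows Milner's method [14].

The paradox in Lemma 16 is Coquand's [6], with Hurkens' universe [9], in η-long form. Inserting a function variable into a paradox is the usual way to obtain a looping combinator [7]. The translation in Lemma 15 is a variant of the parametricity translation of Bernardy, Jansson and Paterson [3].

## 7 Future work

Rule M-Bet has a subtyping side condition, and we do not know whether Theorem 6 survives its removal. Our proof also uses the fact that Ds-Fun relates equivalent annotations, so it does not cover a contravariant version of PSS. Finally, the argument has not been mechanised, and it remains to be extended to Hutchins' module calculus DEEP [10].

## 8 Conclusion

Hutchins' Pure Subtype Systems are type-safe, although the two conjectures proposed as routes to type safety are false. Both earlier algorithmic systems lose subtypings of non-terminating terms, because they discard the annotation of an applied abstraction. A machine that keeps the annotation next to the operand recovers all of them.

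## References

1. R. Adams. Pure type systems with judgemental equality. *J. Funct. Program.* 16(2), 2006.
2. D. Aspinall and A. Compagnoni. Subtyping dependent types. *Theoret. Comput. Sci.* 266, 2001.
3. J.-P. Bernardy, P. Jansson and R. Paterson. Proofs for free: parametricity for dependent types. *J. Funct. Program.* 22(2), 2012.
4. M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melliès and S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662, 2026.
5. A. Compagnoni and H. Goguen. Typed operational semantics for higher-order subtyping. *Inform. and Comput.* 184(2), 2003.
6. T. Coquand. A variation of Reynolds-Hurkens paradox. arXiv:2308.16726, 2023.
7. T. Coquand and H. Herbelin. A-translation and looping combinators in pure type systems. *J. Funct. Program.* 4(1), 1994.
8. U. de'Liguoro and A. Piperno. Nondeterministic extensions of untyped λ-calculus. *Inform. and Comput.* 122(2), 1995.
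9. A. J. C. Hurkens. A simplification of Girard's paradox. *TLCA*, 1995.
10. D. S. Hutchins. *Pure Subtype Systems: A Type Theory for Extensible Software.* PhD thesis, University of Edinburgh, 2009.
11. D. S. Hutchins. Pure subtype systems. *POPL*, 2010.
12. J. W. Klop, V. van Oostrom and F. van Raamsdonk. Combinatory reduction systems: introduction and survey. *Theoret. Comput. Sci.* 121, 1993.
13. J.-L. Krivine. A call-by-name lambda-calculus machine. *Higher-Order Symb. Comput.* 20(3), 2007.
14. R. Milner. Fully abstract models of typed λ-calculi. *Theoret. Comput. Sci.* 4, 1977.
15. V. Pasquale and Á. García-Pérez. Towards the type safety of Pure Subtype Systems. *CSL 2026*, LIPIcs 363, article 37. Full version: arXiv:2407.13882.
16. B. C. Pierce and M. Steffen. Higher-order subtyping. *Theoret. Comput. Sci.* 176, 1997.
17. V. Siles and H. Herbelin. Pure type system conversion is always typable. *J. Funct. Program.* 22(2), 2012.

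## A Proofs of the results in the text

Appendix B contains the auxiliary results. Lemmas 13 and 14 use none of the results of the text. Lemmas 15–19 are needed only for Section 5.

### Lemma 1 (Laws of the machine)

The first sentence is immediate from the definition. For the rest, fix an extension $\Delta'$, a stack $s$ and a goal $g$, and examine the last rule of the given derivation. Rule M-Top does not depend on the machine term, so that case is always immediate.

**(1)** A derivation of $\mathsf{Top}\cdot s\Downarrow g$ ends with M-Equ or M-Top. In both cases $g$ is a term equivalent to some $\mathsf{Top}\cdot q$, so $M\cdot s\Downarrow g$ by M-Top. For the second claim, use the stack $N::s$.

**(2)** The first two claims are M-Val and M-Bnd. Now let $N\preceq_\Delta A$ and $\langle N,A\rangle\cdot s\Downarrow g$. We need $N\cdot s\Downarrow g$.

- *M-Val.* This is the premise.
- *M-Bnd.* It follows from the premise and $N\preceq_\Delta A$.
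- *M-Equ.* The two machine terms have the same erasure.

**(3)** Put $B_N=B[x:=\langle N,A\rangle]$. Rule M-Bet gives $(\lambda x\le A.B)\,N\preceq_\Delta B_N$. Conversely, let $(\lambda x\le A.B)\cdot(N::s)\Downarrow g$. We need $B_N\cdot s\Downarrow g$.

- *M-Bet.* This is the premise.
- *M-Equ.* By Lemma 13(5) and (3), the erasures of the two machine terms are equivalent. So M-Equ applies again.
- *M-Fun.* Here $g$ is a term $r$. The premises are $|A|\equiv a$, then $\Delta',x\le a\vdash B[x:=\langle x,A\rangle]\Downarrow c$, and finally $((\lambda x\le a.c)\,|N|)\cdot|s|\equiv r$. Since $|N|\le a$, Lemma 14(1) gives $\Delta'\vdash B_N\Downarrow c[x:=|N|]$. By Lemma 13(5) and (3), $c[x:=|N|]\cdot|s|\equiv r$. Lemma 14(2) concludes.

**(4)** Let $(\lambda x\le A.B')\cdot s\Downarrow g$. We need the same with $B$ in place of $B'$.

- *M-Ann.* The rule does not depend on the body.
- *M-Bet.* The side condition lets us apply the hypothesis to the other premise. Then apply M-Bet again.
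- *M-Fun.* We have $\Delta',x\le a\Vdash x\le|A|$. Apply the hypothesis in this context with $N=x$, and then M-Fun again.
- *M-Equ.* The term $(\lambda x\le|A|.|B'|)\cdot|s|$ is well-formed, so $|B'|$ is well-formed in $\Delta',x\le|A|$. In that context, $B'[x:=\langle x,A\rangle]\Downarrow|B'|$ by M-Equ. The given judgement therefore also follows by M-Fun, with $a=|A|$ and $c=|B'|$, and the previous case applies. ∎

### Lemma 2 (Context lemma)

Choose $z$ outside all the contexts considered, and write $M[N]$ for $M[z:=N]$. A stack can be absorbed into $M$, and the hypotheses are symmetric. It therefore suffices to prove, for all extensions $\Delta'$, all $M$ and all $g$, that

$$\Delta'\vdash M[N]\Downarrow g\quad\text{implies}\quad\Delta'\vdash M[N']\Downarrow g.$$

We use induction on the height of the given derivation. Write $M=H\cdot s$ with $H$ not an application. For each height, we first treat all $M$ with $H\ne z$.

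**Case $H\ne z$.** The terms $H[N]$ and $H[N']$ have the same outermost constructor as $H$. So $M[N']$ matches the conclusion of the last rule used for $M[N]$. We keep the terms $a$, $c$, $r$ and the stack $q$ of that rule unchanged.

Each side condition has the form $t[z:=|N|]\lhd u[z:=|N|]$. Both of its sides are well-formed, so by Lemma 13(6) and transitivity it also holds with $|N'|$.

If the rule has a machine premise, that premise has the form $M_1[N]\Downarrow g_1$, and the premise we need is $M_1[N']\Downarrow g_1$. For instance, for M-Bet with $M=(\lambda x\le A.B)\cdot(P::s')$, take $M_1=B[x:=\langle P,A\rangle]\cdot s'$. For M-Fun, take $M_1=B[x:=\langle x,A\rangle]$. The induction hypothesis supplies this premise.

**Case $H=z$.** Put $M_0=N\cdot s$, so that $M_0[N]=M[N]$. Since $z$ is not free in $N$, the first case applies to $M_0$ at the same height. It gives $N\cdot s[N']\Downarrow g$. Since $N'\preceq_\Delta N$, we obtain $N'\cdot s[N']\Downarrow g$. ∎

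### Lemma 3 (Subtyping is a simulation)

We use induction on the strict derivation, for all $\Delta$ and $\sigma$. By Lemma 13(2), the erasure of $\sigma$ carries every strict judgement from $\Gamma$ to $\Delta$. In particular, for a premise $\Gamma\Vdash n\equiv n'$, the induction hypothesis lets us apply Lemma 2 to $n\sigma$ and $n'\sigma$.

**Ds-Rfl, Ds-Sym, Ds-Equ, Ds-Trs.** These hold because $\preceq_\Delta$ is a preorder.

**Ds-Top, Ds-Pro.** The first is Lemma 1(1). The second is the hypothesis on $\sigma$.

**Ds-App.** By Lemma 1(1) and Lemma 2,
$$(t\sigma)(n\sigma)\preceq_\Delta(t'\sigma)(n\sigma)\simeq_\Delta(t'\sigma)(n'\sigma).$$
If $\lhd$ is $\equiv$, the first relation holds in both directions.

**Ds-Fun.** Put $A=a\sigma$. Let $\Delta'$ extend $\Delta$, and let $\Delta'\Vdash|N|\le|A|$. Extend $\sigma$ to $\sigma'$ by $x\sigma'=\langle N,A\rangle$. By Lemma 1(2), $\Delta'\models\sigma':(\Gamma,x\le a)$. This requires no assumption about the behaviour of $N$.

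The induction hypothesis gives $b\sigma'\preceq_{\Delta'}b'\sigma'$. By Lemma 1(4), and then Lemma 2 for the annotation,
$$\lambda x\le A.b\sigma\ \preceq_\Delta\ \lambda x\le A.b'\sigma\ \simeq_\Delta\ \lambda x\le a'\sigma.b'\sigma.$$
Again, if $\lhd$ is $\equiv$, the first relation holds in both directions.

**Ds-Bet.** Put $N=n\sigma$, $A=a\sigma$ and $B=b\sigma$. The induction hypothesis for the premise $n\le a$ gives $N\preceq_\Delta A$. So $\langle N,A\rangle\simeq_\Delta N$ by Lemma 1(2), and these two machine terms have the same well-formed erasure. By Lemma 1(3) and Lemma 2,
$$(\lambda x\le A.B)\,N\ \simeq_\Delta\ B[x:=\langle N,A\rangle]\ \simeq_\Delta\ B[x:=N]=(b[x:=n])\sigma.\qquad∎$$

### Theorem 4 (Inversion)

Suppose that $\Gamma\Vdash t\le\lambda x\le a'.b'$. By M-Ann, $(\lambda x\le a'.b')\iota_\Gamma\Downarrow\mathsf{ann}(a')$. By Lemma 3, $t\iota_\Gamma\Downarrow\mathsf{ann}(a')$.

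If $t=\mathsf{Top}$, no rule derives this judgement. If $t=\lambda x\le a.b$, only M-Ann does, and its premise is $\Gamma\Vdash a\equiv a'$. In the context $\Gamma,x\le a$ we then have $x\le a$ and $x\le a'$. Lemma 13(5) and (3) give
$$b\equiv(\lambda x\le a.b)\,x\ \le\ (\lambda x\le a'.b')\,x\equiv b'.\qquad∎$$

### Proposition 5 (The strict system is PSS)

Forgetting the extra premises turns a strict derivation into a PSS derivation. Together with Lemma 13(1), this gives one direction.

For the other, we prove two claims by simultaneous induction on PSS derivations:

- well-formedness of a context or term implies its strict well-formedness;
- if $\Gamma\vdash t\lhd u$, and $t$ and $u$ are strictly well-formed in $\Gamma$, then $\Gamma\Vdash t\lhd u$.

In W-App, the premises include the well-formedness of the terms compared, so the induction hypotheses apply. The same holds for the middle term in Ds-Trs.

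In Ds-App and Ds-Fun, the subterms compared are strictly well-formed by Lemma 13(1). In Ds-Fun we first obtain $\Gamma\Vdash a\equiv a'$, and then move $b'$ to the context $\Gamma,x\le a$ by Lemma 13(2).

In Ds-Bet, the redex is strictly well-formed. So for some $a'$ we have $\Gamma\Vdash\lambda x\le a.b\le\lambda x\le a'.\mathsf{Top}$ and $\Gamma\Vdash n\le a'$. Theorem 4 gives $\Gamma\Vdash a\equiv a'$. Hence $\Gamma\Vdash n\le a$, which is the missing premise.

The remaining cases are immediate. ∎

From now on we identify the two systems.

### Theorem 6 (Transitivity elimination)

We have $u\iota_\Gamma\Downarrow u$ by M-Equ. If $t\le u$, then $t\iota_\Gamma\Downarrow u$ by Lemma 3.

For the converse, call $M$ *valid* in $\Delta$ if $|M|$ is well-formed and every pair $\langle N,A\rangle$ occurring in $M$ satisfies two conditions:

- none of its free variables is bound by an enclosing abstraction;
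- $\Delta\Vdash|N|\le|A|$.

The machine term $t\iota_\Gamma$ is valid. So are the components of a valid application or pair, and the annotation of a valid abstraction. The theorem is trivial if $u\equiv\mathsf{Top}$, so the following claim suffices.

*If $H$ and the entries of $s$ are valid in $\Delta$, if $\Delta\vdash H\cdot s\Downarrow r$, and if $r$ is not equivalent to $\mathsf{Top}$, then $\Delta\Vdash|H\cdot s|\le r$.*

We use induction on the derivation. We may assume that $H$ is not an application.

- *M-Equ.* This is immediate.
- *M-Top.* The term $\mathsf{Top}\cdot q$ is well-formed, so $q$ is empty by W-App and Theorem 4. This contradicts the assumption on $r$.
- *M-Val.* Apply the induction hypothesis.
- *M-Bnd.* The induction hypothesis gives $|A|\cdot|s|\le r$. In particular $|A|\cdot|s|$ is well-formed, so $|N|\cdot|s|\le|A|\cdot|s|$ by Lemma 13(3).
- *M-Bet.* The pairs in $B$ do not contain $x$, so the side condition and Lemma 13(2) make $B[x:=\langle N,A\rangle]$ valid. Apply the induction hypothesis, and then Lemma 13(5) and (3).
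- *M-Fun.* Likewise $B[x:=\langle x,A\rangle]$ is valid in $\Delta,x\le a$. In that context $|B|\le c$, trivially if $c\equiv\mathsf{Top}$ and by the induction hypothesis otherwise. Lemma 13(4) and (3) give $|H|\cdot|s|\le(\lambda x\le a.c)\cdot|s|\equiv r$. ∎

### Theorem 7 (Progress)

Every subterm of $t$ is well-formed in an extension of $\Gamma$. A subterm $\mathsf{Top}\;n$ would give $\mathsf{Top}\le\lambda x\le a.\mathsf{Top}$, contrary to Theorem 4. If $t$ also has no redex, then every application in $t$ is a variable applied to arguments. So $t$ is a normal form. ∎

### Theorem 8 (Preservation)

We use induction on the position of the redex. If $t=(\lambda x\le a.b)\,n$ is the redex itself, then W-App and Theorem 4 give $n\le a$, and Lemma 13(5) applies. Otherwise, apply the induction hypothesis to the immediate subterm that contains the redex, and conclude by Lemma 13(3) or (4). The last statement follows from $t'\equiv t\le u$. ∎

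### Corollary 9 (Conversion)

An induction on derivations shows that $t\equiv u$ implies $t=_\beta u$, which implies $t\sim u$. If $t\sim u$, the two terms have a common $\mapsto_\top$-reduct $v$. By Theorems 7 and 8, all the terms on the way are well-formed and all the steps are $\mapsto$ steps. Hence $t\equiv v\equiv u$. ∎

### Lemma 10 (A term that hides its bound)

Lemma 16 provides a $\lambda*$-term $C_0$ with $o:*,\ m:o\to o\vdash C_0:o$. By Lemma 15, we have $C_0^1\le o_1$ and $C_0^2\le o_2\,C_0^1$ in the context

$$o_1\le\mathsf{Top},\quad o_2\le{*}^2\,o_1,\quad m_1\le(o\to o)^1,\quad m_2\le(o\to o)^2\,m_1.$$

Let $O=\lambda r\le I.\lambda i\le K.\,i\,r$, which is well-formed. Define a substitution $\theta$ by

$$\begin{aligned}o_1\theta&=I,&m_1\theta&=\lambda r_1\le I.\lambda r_2\le O\,r_1.\ r_2\,I,\\ o_2\theta&=O,&m_2\theta&=\lambda r_1\le I.\lambda r_2\le O\,r_1.\lambda i\le K.\ i\,(r_2\,I).\end{aligned}$$

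Since $I\le K$, the following holds in every context:

$$n_1\le I\ \text{ and }\ n_2\le O\,n_1\qquad\text{imply}\qquad n_2\,I\le O\,n_1\,I\equiv n_1\le I.\tag{1}$$

We check the hypothesis of Lemma 13(2) for the four variables.

- For $o_1$, we have $I\le\mathsf{Top}$.
- For $o_2$, we have $O\le\lambda r\le I.\mathsf{Top}\equiv{*}^2\,I$.
- For $m_1$, equation (1) gives $m_1\theta\le\lambda r_1\le I.\lambda r_2\le O\,r_1.I=(o\to o)^1\theta$.
- For $m_2$, the previous item shows that $((o\to o)^2\,m_1)\theta$ is well-formed. This term reduces to $\lambda r_1\le I.\lambda r_2\le O\,r_1.\,O\,(r_2\,I)$ and then to $m_2\theta$. So it is equivalent to $m_2\theta$ by Theorem 8.

Hence $C_0^1\theta\le I$ and $C_0^2\theta\le O\,(C_0^1\theta)$ in the empty context. By (1), $(C_0^2\theta)\,I\le I$.

We now use the classes of Lemma 17, taking as active variables the $h_2$ for which $h$ is a proof variable. We claim that $V^2\theta$ reduces to a member of $\mathcal E_0$ for every value $V$ of Lemma 16, and that $C^2\theta$ reduces to a member of $\mathcal E_6$ for every command $C$. This follows by simultaneous induction from the identities below, in which annotations are omitted:

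$$\begin{aligned}h^2&=h_2,\\ (\lambda z.\lambda h.\lambda k.\,m\,C)^2\theta&=\lambda z_1z_2h_1h_2k_1k_2.\ (m_2\theta)\,(C^1\theta)\,(C^2\theta)\\ &\mapsto^*\lambda z_1z_2h_1h_2k_1k_2.\lambda i\le K.\ i\,((C^2\theta)\,I),\\ (V\,D\,V_1\,V_2)^2&=V^2\,D^1\,D^2\,V_1^1\,V_1^2\,V_2^1\,V_2^2.\end{aligned}$$

So $(C_0^2\theta)\,I$ reduces to a closed term $w\in\mathcal C$. Theorem 8 gives $w\le_{\rm wf}I$, and Lemma 17 gives the claim about reducts. ∎

### Theorem 11 (Commutativity fails)

Terms with head $\mathsf{Top}$ are closed under substitution, under $\mapsto_\top$ and under promotion. Both $K$ and $\mathsf{Top}$ have head $\mathsf{Top}$. By Lemma 10, any promotion of a reduct of $w$ therefore produces a term with head $\mathsf{Top}$.

So every term reachable from $w$ by $\xrightarrow{\le}$ is an application or has head $\mathsf{Top}$. The term $I$ is neither, and it has no $\xrightarrow{\equiv}$ step. Thus $w\le_{\sf h}I$ fails.

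Lemma 18, applied to $w\le I$, gives a chain $w=u_0,\dots,u_k=I$ of closed well-formed terms. In particular, $w\le_{\sf h}^*I$. Choose $j$ such that $w\le_{\sf h}u_j$ holds and $w\le_{\sf h}u_{j+1}$ fails. Let $v$ satisfy $w\xrightarrow{\le}{}^*v$ and $u_j\xrightarrow{\equiv}{}^*v$.

We cannot have $u_{j+1}\xrightarrow{\equiv}u_j$, since this would give $w\le_{\sf h}u_{j+1}$. So $u_j\xrightarrow{\le}u_{j+1}$. Take $t_0=u_j$, $t_1=v$ and $t_2=u_{j+1}$. The term $t_1$ is well-formed by Theorems 7 and 8. A term $t_3$ as in the statement would give $w\le_{\sf h}u_{j+1}$. ∎

### Theorem 12 (The status of MPSS)

**(1)** We prove both implications by simultaneous induction on MPSS derivations, for every context that is well-formed in PSS. An induction on length then shows that m-well-formed contexts are of this kind.

Only links need an argument. Mark the two ends of a link, and both ends of each of its $\leadsto$ steps between m-well-formed terms. The marked terms are well-formed in PSS by the induction hypothesis. By Lemma 19, two consecutive marked terms are related by $\sim$, or have the form $\mathsf{Co}[v],\mathsf{Co}[\mathsf{Top}]$, or have the form $\mathsf{Co}[x],\mathsf{Co}[a]$ with $a$ the annotation of $x$. In the first case, use Corollary 9. In the others, use Ds-Top or Ds-Pro under Ds-App and Ds-Fun. Conclude by Ds-Trs.

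The claim about reducts follows from Theorems 7 and 8.

**(2)** We first show that $w\le_{\sf m}I$ fails. Let $\mathcal X$ be the set of terms related by $\sim$ to $w$ or to a term with head $\mathsf{Top}$.

No member of $\mathcal X$ is related by $\sim$ to a term of the form $\lambda\vec y.\,x\cdot q$. Indeed, that form is preserved by $\mapsto_\top$, the reducts of $w$ are closed applications, and reduction preserves the head $\mathsf{Top}$. So the claim follows by confluence.

By Lemma 19, $\mathcal X$ is closed under $\leadsto$ in $\varepsilon;{\rm nil}$, and under $\Rightarrow$ in both directions. Hence it is upward closed for $\le_{\sf m}$. It contains $w$ but not $I$.

Now suppose that the following holds in every m-well-formed context:

$$\text{if }f\le_{\sf m}f'\text{ and }f'\,n\text{ is m-well-formed, then }f\,n\le_{\sf m}f'\,n.\tag{2}$$

We show, by induction on strict derivations, that well-formed contexts and terms are m-well-formed and that $t\lhd u$ implies $t\le_{\sf m}u$. The well-formedness rules are immediate. In a Ds rule, the context and both sides of the conclusion are m-well-formed by the induction hypothesis.

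- *Rules concluding $t\equiv u$.* Here $t=_\beta u$, so Lemma 19(3) applies.
- *Ds-Equ, Ds-Trs.* These are immediate.
- *Ds-Top, Ds-Pro.* One $\leadsto$ step gives a link.
- *Ds-Fun.* Every link in $\Gamma,x\le a$ lifts under $\lambda x\le a$ to a link in $\Gamma$. So $\lambda x\le a.b\le_{\sf m}\lambda x\le a.b'$. Lemma 19(3) then changes the annotation to $a'$.
- *Ds-App.* Since $t'\,n'$ is m-well-formed and $n\le_{\sf m}n'$, the term $t'\,n$ is m-well-formed. By (2) and Lemma 19(3), $t\,n\le_{\sf m}t'\,n\le_{\sf m}t'\,n'$.

This gives $w\le_{\sf m}I$, a contradiction. So (2) fails for some m-well-formed $\Gamma$ and some $f$, $f'$ and $n$. The term $f\,n$ is m-well-formed, by the application rule and transitivity. These data refute the conjecture with $\mathsf{Co}=\square\;n$.

**(3)** With the same data, put $J=\lambda y\le f'\,n.\,y$ and

$$R=(\lambda x\le f'.\ J\,(x\,n))\,f.$$

MPSS judgements are preserved by extending the context, by a routine induction (see also [15]). In $\Gamma,x\le f'$ we have $x\le_{\sf m}f'$, so $x\,n$ is m-well-formed. One $\leadsto$ step gives $x\,n\le_{\sf m}f'\,n$. So $J\,(x\,n)$ is m-well-formed, and since $f\le_{\sf m}f'$, so is $R$.

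We have $R\mapsto J\,(f\,n)$. Suppose that this reduct is m-well-formed. Then $J\le_{\sf m}\lambda y\le a.\mathsf{Top}$ and $f\,n\le_{\sf m}a$ for some $a$. Part (1) and Theorem 4 give $a=_\beta f'\,n$. By Lemma 19(3), $f\,n\le_{\sf m}f'\,n$, contrary to the choice of the data.

Abstracting $R$ over $\Gamma$ gives the required closed term. Its reduct is well-formed in PSS, by part (1) and Theorem 8. ∎

## B Auxiliary results

**Lemma 13 (Structural properties).** *The following hold in the strict system.*

1. *A derivation in context $\Gamma$ contains a derivation of $\Gamma\ \rm wf$. If $\Gamma\Vdash t\lhd u$, then $t$ and $u$ are well-formed. The immediate subterms of a well-formed term are well-formed, a body being so in the extended context.*
2. *Let $\Gamma\Vdash\mathcal J$ be any judgement and let $\Delta$ be well-formed. If $\Delta$ contains all the annotations of $\Gamma$, then $\Delta\Vdash\mathcal J$. If $\Delta\Vdash x\theta\le a\theta$ for every $x\le a\in\Gamma$, then $\Delta\Vdash\mathcal J\theta$. In particular, the last annotation of a context may be replaced by an equivalent one.*
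3. *If $t\lhd t'$, $n\equiv n'$ and $t'\,n'$ is well-formed, then $t\,n\lhd t'\,n'$. Hence, if $t\lhd t'$ and $t'\cdot q$ is well-formed, then $t\cdot q\lhd t'\cdot q$.*
4. *If $\Gamma\Vdash a\equiv a'$ and $\Gamma,x\le a\Vdash b\lhd b'$, then $\Gamma\Vdash\lambda x\le a.b\lhd\lambda x\le a'.b'$.*
5. *If $\Gamma,x\le a\Vdash b\ \rm wf$ and $\Gamma\Vdash n\le a$, then $\Gamma\Vdash(\lambda x\le a.b)\,n\equiv b[x:=n]$.*
6. *If $n\equiv n'$ and $t[z:=n]$ is well-formed, then $t[z:=n]\equiv t[z:=n']$.*

*Proof.* (1) The first claim is an induction on derivations. The others follow by inspecting the last rule.

(2) We prove weakening and then substitution, each by induction on the size of the derivation. Under a binder $x\le a$, part (1) provides a smaller derivation of $\Gamma\Vdash a\ \rm wf$. So the extended target context is well-formed. For substitution, extend $\theta$ by $x\theta=x$, which preserves the hypothesis by weakening and Ds-Pro. The two rules for variables follow from the hypothesis on $\theta$. The other rules commute with substitution. For the last sentence, take $\theta$ to be the identity.

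In (3)–(5), only the well-formedness premises of the corresponding strict rule need checking.

(3) For some $a$ we have $t\lhd t'\le\lambda x\le a.\mathsf{Top}$ and $n\equiv n'\le a$. So $t\,n$ is well-formed.

(4) By (2), $b'$ is well-formed in $\Gamma,x\le a'$.

(5) By (4), $\lambda x\le a.b\le\lambda x\le a.\mathsf{Top}$, so the redex is well-formed. The contractum is well-formed by (2).

(6) Use induction on $t$, for all contexts. Applications follow from (3) and symmetry. Abstractions follow from (4) and weakening. ∎

**Lemma 14 (Instantiation and stack extension).** *Let $\Delta\vdash M\Downarrow r$, where $r$ is a term.*

1. *Let $\rho$ map the variables of $\Delta$ to machine terms over a well-formed $\Delta'$, with $\Delta'\Vdash|x\rho|\le|a\rho|$ for every $x\le a\in\Delta$. Then $\Delta'\vdash M\rho\Downarrow|r\rho|$.*
2. *If $\Delta\Vdash r\cdot|s|\equiv r'$, then $\Delta\vdash M\cdot s\Downarrow r'$.*

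*Proof.* Both parts are by induction on the derivation.

(1) Substitution preserves the shape required by the conclusion of each rule. It preserves the side conditions by Lemma 13(2). In M-Fun, extend $\Delta'$ by $x\le|a\rho|$ and put $x\rho=x$.

(2) For M-Bet, M-Val and M-Bnd, apply the induction hypothesis and the same rule. Each of M-Equ, M-Top and M-Fun has a side condition $v\equiv r$. Lemma 13(3) gives $v\cdot|s|\equiv r\cdot|s|\equiv r'$, so the same rule applies with its other premises unchanged. ∎

In the next two lemmas, capital letters denote terms of $\lambda*$, the pure type system with one sort $*$, the axiom $*:*$ and the rule $(*,*,*)$. We translate each such term $M$ into two PSS terms $M^1$ and $M^2$. Write $\lambda[x{:}A].\,b$ for $\lambda x_1\le A^1.\lambda x_2\le A^2\,x_1.\,b$, and for $j=1,2$ define

$$\begin{gathered}x^j=x_j\qquad(M\,N)^j=M^j\,N^1\,N^2\qquad(\lambda x{:}A.M)^j=\lambda[x{:}A].\,M^j\\ {*}^1=\mathsf{Top}\qquad{*}^2=\lambda y\le\mathsf{Top}.\lambda x\le y.\mathsf{Top}\\ (\Pi x{:}A.B)^1=\lambda[x{:}A].\,B^1\qquad(\Pi x{:}A.B)^2=\lambda f\le(\Pi x{:}A.B)^1.\ \lambda[x{:}A].\ B^2\,(f\,x_1\,x_2).\end{gathered}$$

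A declaration $x:A$ translates to $x_1\le A^1,\ x_2\le A^2\,x_1$.

**Lemma 15 (Doubling translation).** *If $M:A$ in a context of $\lambda*$, then $M^1\le_{\rm wf}A^1$ and $M^2\le_{\rm wf}A^2\,M^1$ in the translated context.*

*Proof.* By induction on $M$, we have $(M[x:=N])^j=M^j[x_1:=N^1,x_2:=N^2]$. So both translations preserve $=_\beta$. By Lemma 13(3) and (5), PSS satisfies

$$f\le\lambda x\le a.b\ \text{ and }\ n\le a\qquad\text{imply}\qquad f\,n\le b[x:=n].\tag{3}$$

For a judgement $A:*$, the conclusion of the lemma amounts to

$$A^2\le_{\rm wf}\lambda x\le A^1.\mathsf{Top}.\tag{4}$$

We use induction on the typing derivation, and write $\Pi$ for $\Pi x{:}A.B$.

- *Axiom.* We have ${*}^2\le\lambda y\le\mathsf{Top}.\mathsf{Top}$, which is (4).
- *Variable and weakening.* By (4), $A^2\,x_1$ is well-formed, so the extended context is well-formed. Use Ds-Pro or weakening.
- *Product.* The term $\Pi^1$ is well-formed. Under the binders of $\Pi^2$, rule (3) gives $f\,x_1\,x_2\le B^1$. So the body of $\Pi^2$ is well-formed by (4) for $B$, and (4) for $\Pi$ follows.
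- *Abstraction.* Let $L=\lambda x{:}A.M$. Lemma 13(4) gives $L^1\le\Pi^1$ and $L^2\le\lambda[x{:}A].\,B^2\,M^1$. The term $\Pi^2\,L^1$ is well-formed by (4) for $\Pi$, and it reduces to $\lambda[x{:}A].\,B^2\,M^1$. So $L^2\le\Pi^2\,L^1$.
- *Application.* By (3), $M^1\,N^1\,N^2\le(B[x:=N])^1$. We also have $M^2\le\Pi^2\,M^1\equiv\lambda[x{:}A].\,B^2\,(M^1\,x_1\,x_2)$. By (3) again, $M^2\,N^1\,N^2\le(B[x:=N])^2\,(M\,N)^1$.
- *Conversion from $A$ to $B$.* Corollary 9 gives $M^1\le A^1\equiv B^1$. Then $B^2\,M^1$ is well-formed by (4), and Corollary 9 gives $M^2\le A^2\,M^1\equiv B^2\,M^1$. ∎

Fix an infinite set of *proof variables* $h,k$. *Values* and *commands* are the $\lambda*$-terms given by

$$V::=h\mid\lambda z{:}A.\lambda h{:}B.\lambda k{:}B'.\ m\,C\qquad\qquad C::=V\,D\,V_1\,V_2,$$

where $A,B,B',D$ are arbitrary and $z$ is not a proof variable.

**Lemma 16 (The paradox, after [6, 9]).** *There is a command $C_0$ with $o:*,\ m:o\to o\vdash C_0:o$.*

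*Proof.* Write $\wp X$ for $X\to *$, and define

$$\begin{aligned}U&=\Pi X{:}{*}.\,(\wp\wp X\to X)\to\wp\wp X\\ \mathsf{in}&=\lambda t{:}\wp\wp U.\lambda X{:}{*}.\lambda f{:}\wp\wp X\to X.\lambda p{:}\wp X.\ t\,(\lambda x{:}U.\,p\,(f\,(x\,X\,f)))&&:\wp\wp U\to U\\ \mathsf{out}&=\lambda x{:}U.\ x\,U\,\mathsf{in}&&:U\to\wp\wp U\\ \delta&=\lambda x{:}U.\ \mathsf{in}\,(\mathsf{out}\,x)&&:U\to U\\ P&=\lambda x{:}U.\,\Pi p{:}\wp U.\ p\,(\delta\,x)\to\mathsf{out}\,x\,p\to o&&:\wp U\\ Q&=\lambda p{:}\wp U.\,\Pi x{:}U.\ p\,x\to\mathsf{out}\,x\,p\to o&&:\wp\wp U\\ e&=\mathsf{in}\,Q&&:U.\end{aligned}$$

For $p:\wp U$, put $p'=\lambda x{:}U.\,p\,(\delta\,x)$. Then $\mathsf{out}\,(\mathsf{in}\,t)\,p=_\beta t\,p'$. In particular,

$$\mathsf{out}\,(\delta\,x)\,p=_\beta\mathsf{out}\,x\,p'\qquad\qquad\mathsf{out}\,e\,p=_\beta Q\,p'.$$

The first equation turns a value $V:P\,x$ into a value $V^\sharp$, and a value $V:Q\,p$ into a value $V^\flat$:

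$$\begin{aligned}V^\sharp&=\lambda p{:}\wp U.\lambda h{:}p\,(\delta\,(\delta\,x)).\lambda k{:}\mathsf{out}\,(\delta\,x)\,p.\ m\,(V\,p'\,h\,k)&&:P\,(\delta\,x)\\ V^\flat&=\lambda x{:}U.\lambda h{:}p'\,x.\lambda k{:}\mathsf{out}\,x\,p'.\ m\,(V\,(\delta\,x)\,h\,k)&&:Q\,p'.\end{aligned}$$

Now define the values

$$\begin{aligned}F&=\lambda x{:}U.\lambda h{:}P\,x.\lambda k{:}\mathsf{out}\,x\,P.\ m\,(h\,P\,h^\sharp\,k)&&:Q\,P\\ G&=\lambda p{:}\wp U.\lambda h{:}p\,(\delta\,e).\lambda k{:}\mathsf{out}\,e\,p.\ m\,(k\,e\,h\,k^\flat)&&:P\,e.\end{aligned}$$

In $G$, the second equation gives $k:Q\,p'$ and $k^\flat:Q\,p''=_\beta\mathsf{out}\,e\,p'$. It also gives $F^\flat:\mathsf{out}\,e\,P$. So $C_0=F\,e\,G\,F^\flat$ has type $o$. ∎

We return to PSS terms, with the variables divided into *active* and *inactive* ones. Define classes $\mathcal L_j$, $\mathcal E_j$ and $\mathcal C$ by the following grammar, where $1\le j\le6$:

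$$\begin{aligned}\mathcal L_6&::=\lambda i\le K.\ i\,\mathcal C&\mathcal L_{j-1}&::=\lambda x\le a.\,\mathcal L_j\\ \mathcal E_0&::=\text{active variable}\mid\mathcal L_0\qquad&\mathcal E_j&::=\mathcal L_j\mid\mathcal E_{j-1}\,n\\ \mathcal C&::=\mathcal E_6\,I\mid I\,\mathcal C.\end{aligned}$$

If $j\in\{4,6\}$, then $x$ is active and $n\in\mathcal E_0$. Otherwise $x$ is inactive and $n$ is arbitrary. The annotation $a$ is always arbitrary, and $i$ is inactive.

**Lemma 17 (An invariant of reduction).** *Each class is closed under $\mapsto_\top$. A closed member of $\mathcal C$ is an application whose head is a bound variable annotated by $K$ or $\mathsf{Top}$.*

*Proof.* By induction on the grammar, the classes are closed under substituting members of $\mathcal E_0$ for active variables, and arbitrary terms for inactive ones.

A step inside an arbitrary part does not affect membership. The other redexes are of three kinds.

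- A redex $l\,n$ with $l\in\mathcal L_{j-1}$ has its contractum in $\mathcal L_j$.
- A redex $(\lambda i\le K.\,i\,c)\,I$ has the contractum $I\,(c[i:=I])\in\mathcal C$.
- A redex $I\,c$ has the contractum $c\in\mathcal C$.

The head of $I\,c$ is the variable of $I$, which is annotated by $\mathsf{Top}$. In a closed term $e\,I$, descending through operators cannot reach a variable. So it reaches a member of some $\mathcal L_j$, whose head is a variable $i\le K$. ∎

**Lemma 18 (Chains).** *If $\Gamma\Vdash t\lhd u$, there are terms $t=u_0,\dots,u_k=u$ with $\Gamma\Vdash u_j\lhd u_{j+1}$ for each $j<k$. Moreover, in Hutchins' algorithmic system each consecutive pair satisfies $u_j\xrightarrow{\lhd}u_{j+1}$ or $u_{j+1}\xrightarrow{\equiv}u_j$. In particular, $t\le_{\sf h}^*u$.*

*Proof.* We use induction on the strict derivation. Ds-Rfl gives a chain of length zero. Ds-Sym reverses a chain, Ds-Equ keeps it, and Ds-Trs concatenates two chains.

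Ds-Top, Ds-Pro and Ds-Bet give single steps. For Ds-Bet, the side condition $n\le_{\sf h}^*a$ comes from the induction hypothesis for the premise $n\le a$.

For Ds-App, follow the chain of the operator and then that of the operand. The required judgements follow from Lemma 13(3), working backwards from $t'\,n'$. For Ds-Fun, follow the chain of the body and then that of the annotation, using Lemma 13(2) and (4). ∎

For an MPSS context $\Gamma$, let $\theta_\Gamma$ be the substitution that recursively unfolds all the annotations $x\equiv n$. It is the identity if there are none.

**Lemma 19 (Steps of MPSS).**

1. *If $t\Rightarrow t'$ in $\Gamma;s$, then $(t\cdot s)\theta_\Gamma\sim(t'\cdot s)\theta_\Gamma$.*
2. *If $t\leadsto t'$ in $\Gamma;s$, then one of the following holds:*
   - *$(t\cdot s)\theta_\Gamma\sim(t'\cdot s)\theta_\Gamma$;*
   - *$t=\mathsf{Co}[v]$ and $t'=\mathsf{Co}[\mathsf{Top}]$;*
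   - *$t=\mathsf{Co}[x]$ and $t'=\mathsf{Co}[a]$, where $a$ is the annotation of $x$, and $(t\cdot s)\theta_\Gamma\sim\lambda\vec y.\,x\cdot q$ for some binders $\vec y$ and some stack $q$.*
3. *If $t$ and $u$ are m-well-formed and $t=_\beta u$, then $t\le_{\sf m}u$.*

*Proof.* Parts (1) and (2) are by induction on the derivation. Moving an operand to the stack does not change $t\cdot s$. Entering a body at the empty stack is a congruence step. Entering a body at the stack $n::s'$ corresponds to the step

$$\big((\lambda x\le a.b)\cdot(n::s')\big)\theta_\Gamma\ \mapsto\ (b\cdot s')\,\theta_{\Gamma,x\equiv n}.$$

The unfolding rule uses $x\theta_\Gamma=n\theta_\Gamma$. For the contraction rule, the induction hypotheses are $(b\cdot s)\theta_\Gamma\sim(b'\cdot s)\theta_\Gamma$ and $n\theta_\Gamma\sim n'\theta_\Gamma$. Substitute the second into the first for $x$, which is fresh for $\Gamma$ and $s$.

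The three alternatives in (2) correspond to the three ways in which a derivation of $\leadsto$ can begin. If it begins with $x\leadsto a$, then $x$ has a subtype annotation, so $(x\cdot s)\theta_\Gamma=x\cdot(s\theta_\Gamma)$.

For (3), the relation $\Rightarrow$ is reflexive on well-scoped terms. A $\mapsto$ step at any position is simulated by two steps,

$$(\lambda x\le a.b)\,n\ \Rightarrow\ (\lambda x\le a.\,b[x:=n])\,n\ \Rightarrow\ b[x:=n],$$

the first of which unfolds $x\equiv n$. A common $\mapsto$-reduct of $t$ and $u$ therefore gives a link from $t$ to $u$. ∎
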